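\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newcommand{\BR}{\mathrm{BR}}
\newcommand{\ob}{\overline{\sigma}}
\newcommand{\st}{\mathrm{st}}

\title{The Scope of Persuasive Selection\\ in Monotone Signaling Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zeng (2025) shows that persuasiveness selects the lexicographically maximum outcome among the pure-strategy equilibria of monotone signaling games in which messages and actions form intervals. Whether this extends to mixed strategies and compact spaces was left open. This paper settles the question. The selection holds among all mixed-strategy equilibria, for every compact action space, with no concavity and no cheapest message. Under standard regularity conditions the outcome is unique for every prior, and not only generically. The message space, however, cannot be arbitrary. It guarantees a most persuasive equilibrium if and only if it is an interval once its lowest point is removed. With finitely many messages, there may be no most persuasive equilibrium, or several with different payoffs. With two types, the selection holds for every compact message space, even without single crossing.
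\end{abstract}

\noindent\textbf{JEL Codes:} C70, C72, D82

\section{Introduction}

Signaling games have many equilibria, and the usual way to choose among them is to restrict beliefs after unsent messages \citep{CK,BS}. In the job market model of \citet{Spence73}, such restrictions lead to the least-cost separating outcome \citep{Riley}, even when low types are so rare that everyone would rather pool. They are also exposed to the Stiglitz critique: they revise beliefs off the equilibrium path while leaving beliefs on the path unchanged. \citet*{MOP} respond by testing one equilibrium against another. Their undefeated equilibria include the lexicographically maximum sequential equilibrium (LMSE), which is best for the highest type, then for the next highest, and so on. They typically include others as well.

\citet{Zeng} obtains a unique prediction from a stronger test, called \emph{persuasiveness}. A challenger may displace an equilibrium even if some of the types it needs are reluctant to move, provided that they would follow one by one as the others leave. Zeng proves that in monotone signaling games the LMSE is most persuasive, that the most persuasive equilibrium is unique up to the sender's payoffs, and that its outcome is unique for generic priors.

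These theorems compare pure-strategy equilibria only. They assume that messages and actions form intervals, that the receiver's payoff is strictly concave, and that under the worst belief every type prefers the lowest message. This excludes accept-or-reject decisions, and it excludes education that is productive enough to be acquired for its own sake. Two examples suggest to Zeng that the criterion also works with discrete messages or actions. The extension to compact spaces and mixed strategies is left open in the last footnote of Section~4 of that paper.

This paper determines how far the extension goes. The positive answer is given in Theorems~\ref{thm:exist} and~\ref{thm:unique}. Allow mixed strategies and any compact set of actions, and let single crossing apply to the receiver's mixed best responses. Drop concavity and the assumption on the lowest message. Suppose only that the sender has \emph{headroom}: any message above the lowest one that is not prohibitively costly can be raised slightly. Then an LMSE exists, it is more persuasive than every equilibrium with different sender payoffs, and no equilibrium is more persuasive than it. Theorem~\ref{thm:outcome} removes the genericity qualification from the uniqueness of the outcome. With two types, neither headroom nor single crossing is needed (Theorem~\ref{thm:two}).

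The unrestricted extension is false. Theorem~\ref{thm:messages} identifies exactly which message spaces guarantee a most persuasive equilibrium. A single gap above any message other than the lowest is enough for existence to fail, in a three-type Spencian game. With four types and four messages, uniqueness fails as well. Two further examples show that single crossing for pure actions is not enough, and that the set of types cannot be an arbitrary countable set.

The obstacle that Zeng points to is to bound a type's payoff after other types are removed from the receiver's belief. We do this with a recursion that assigns a number $V_j$ to each type $j$. In any equilibrium, mixed or not, type $j$ obtains at most $V_j$ once the higher types are removed from its pool. With headroom, one equilibrium gives every type $j$ at least $V_j$. Both halves of the selection result follow from these two inequalities, and the recursion also computes the selected outcome.

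Section~\ref{sec:setup} describes the game, and Section~\ref{sec:persuasive} recalls the criterion. Section~\ref{sec:monotone} contains the main results. Section~\ref{sec:discussion} examines their hypotheses. Section~\ref{sec:literature} discusses earlier work, and Section~\ref{sec:conclusion} concludes. The proofs are in Appendix~\ref{sec:proofs}, and the counterexamples are verified in Appendix~\ref{sec:examples}.

\section{Setup}\label{sec:setup}

A sender privately learns a type $t\in T=\{1,\dots,n\}$, drawn from a full-support prior $p$, and sends a message $m\in M$. A receiver sees $m$ and takes an action $a\in A$. Payoffs are $u_S(t,m,a)$ and $u_R(t,m,a)$. We write $\BR(m,\nu)$ for the set of the receiver's optimal actions after $m$ under the belief $\nu$.

Both players may randomize. As in \citet{Zeng}, each type uses a discrete distribution over messages. We say that a type \emph{sends} $m$ if it does so with positive probability. An \emph{equilibrium} $\sigma=(\sigma_S,\sigma_R,\mu)$ is a sequential equilibrium: each type sends only optimal messages, $\sigma_R(m)$ is concentrated on $\BR(m,\mu(\cdot|m))$ for every $m$, and $\mu(\cdot|m)$ obeys Bayes' rule whenever some type sends $m$.

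Let $U_t(\sigma)$ be the payoff of type $t$ in $\sigma$. Two equilibria are \emph{payoff-equivalent} if these payoffs agree for all $t$. The \emph{pool} of a message is the set of types that send it, and the \emph{top} of the pool is its highest type.

An \emph{offer} is a pair $x=(m,r)$, where $r$ is a lottery over $\BR(m,\nu)$ for some belief $\nu$. Its expected payoff to type $t$ is $u_t(x)$. An equilibrium attaches one offer to each message. The most favorable offer at $m$ under $\nu$ will be
\[
x^+(m,\nu)=\bigl(m,\max\BR(m,\nu)\bigr).
\]
We write $\delta_t$ for the point mass on $t$, and $p_{(i,j]}$ for the prior conditioned on $(i,j]=\{i+1,\dots,j\}$. First-order stochastic dominance is denoted by $\geq_{\st}$, and by $>_{\st}$ when the two beliefs differ.

\section{Persuasive Selection}\label{sec:persuasive}

The definitions in this section are those of \citet{Zeng}. Consider a challenger $\ob$, a putative equilibrium $\sigma$ with beliefs $\mu$, and a message $\overline m$ sent in $\ob$. Split the pool of $\overline m$ in $\ob$ into the set $T^+$ of types with $U_t(\ob)\geq U_t(\sigma)$ and the set $T^-$ of the remaining types.

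\begin{definition}\label{def:unravel}
The message $\overline m$ \emph{triggers an unraveling} of $\sigma$ if two conditions hold. First, $U_t(\ob)>U_t(\sigma)$ for some $t\in T^+$. Second, there is a ranking $f:T^-\to\mathbb R$ such that, for every $t'\in T^-$ and every $m'$ that $t'$ sends in $\sigma$,
\begin{equation}\label{eq:unravel}
U_{t'}(\ob)\;\geq\;\max_{a\in\BR(m',\mu')}u_S(t',m',a).
\end{equation}
Here $\mu'$ is obtained from $\mu(\cdot|m')$ by removing the types in $T^+$ and the types $t\in T^-$ with $f(t)>f(t')$, and renormalizing.
\end{definition}

\begin{definition}
The equilibrium $\ob$ is \emph{more persuasive} than $\sigma$ if some message sent in $\ob$ triggers an unraveling of $\sigma$. It is \emph{most persuasive} if it is more persuasive than every equilibrium that is not payoff-equivalent to it.
\end{definition}

We illustrate with \emph{linear Spencian games}. In such a game the prior is uniform, $A=[\theta_1,\theta_n]$, $u_R=-(a-\theta_t)^2$, and $u_S=a-c_tm$. The action is thus a wage equal to expected productivity.

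\begin{example}[Three-Type Spencian Game]\label{ex:basic}
Let $\theta=(0,4,8)$, $c=(6,5,1)$, and $M=[0,9]$. The table lists three equilibria, each supported by a zero wage after unsent messages.
\begin{center}
\begin{tabular}{lcc}
\toprule
 & Messages & Payoffs\\
\midrule
$\sigma^{P}$ & $(0,0,0)$ & $(4,4,4)$\\
$\sigma^{S}$ & $(0,1,1)$ & $(0,1,5)$\\
$\ob$ & $(0,0,6/5)$ & $(2,2,6.8)$\\
\bottomrule
\end{tabular}
\end{center}
Type 3 prefers $\sigma^S$ to $\sigma^P$, but $\sigma^S$ is not more persuasive than $\sigma^P$. After type 3 leaves the pool at zero, type 2 still earns $2$ there and does not follow. This refusal points to a better equilibrium for type 3: leave types 1 and 2 together, and raise the message until type 2 is indifferent. The result is $\ob$, which is more persuasive than both of the others. The argument needs the message $6/5$ to be available.
\end{example}

\section{Monotone Signaling Games}\label{sec:monotone}

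We call a game \emph{monotone} if it satisfies the following three assumptions.

\begin{assumption}[Continuity]\label{A1}
$M$ and $A$ are non-empty compact subsets of $\mathbb R$, and $u_S$ and $u_R$ are continuous in $(m,a)$.\footnote{Unbounded spaces are covered when all best responses lie in a compact set and all sufficiently high messages are too costly for any type to send. The unused actions and messages can then be deleted.}
\end{assumption}

\begin{assumption}[Monotonicity]\label{A2}
$u_S$ is strictly increasing in $a$. For $a'>a$, the difference $u_R(t,m,a')-u_R(t,m,a)$ is strictly increasing in $t$.
\end{assumption}

\begin{assumption}[Single-Crossing]\label{A3}
Let $x=(m,r)$ and $x'=(m',r')$ be offers, and let $t<t'$.
\begin{itemize}
\item[(i)] If $m<m'$ and $u_t(x)\leq u_t(x')$, then $u_{t'}(x)<u_{t'}(x')$.
\item[(ii)] If $m=m'$, then $t$ and $t'$ rank $x$ and $x'$ in the same way.
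\end{itemize}
\end{assumption}

When best responses are unique, A\ref{A3} follows from A\ref{A2} and the usual single-crossing condition for pure actions. It also holds, whatever the action space, if $u_S=v(m,a)-c(t,m)$ and $c(t,m')-c(t,m)$ is strictly decreasing in $t$ for $m'>m$. For two offers with the same message, we write $x\precsim x'$ and $x\sim x'$ for the common ranking in (ii).

Let $m^l=\min M$ and $m^h=\max M$. The \emph{security payoff} of type $t$ is
\[
v_t=\sup_{m\in M}u_S\bigl(t,m,\min\BR(m,\delta_1)\bigr).
\]
A message $m$ is \emph{prohibitive} if $u_t(x^+(m,\delta_n))\leq v_t$ for every $t<n$. It is a \emph{dead end} if $m>m^l$ and $M\cap(m,m+\varepsilon)=\emptyset$ for some $\varepsilon>0$.

\begin{assumption}[Headroom]\label{A4}
Every dead end is prohibitive.
\end{assumption}

If $M$ is an interval, A\ref{A4} concerns only $m^h$ and follows from Zeng's assumption that the highest message is too costly. Every game covered by Zeng's theorems therefore satisfies A\ref{A1}--A\ref{A4}. We impose no concavity, no structure on $A$ beyond compactness, and no condition on which message is cheapest.

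\begin{definition}
An equilibrium \emph{lex-dominates} another if the highest type whose payoffs differ prefers the former. An \emph{LMSE} is an equilibrium that no equilibrium, pure or mixed, lex-dominates.
\end{definition}

Any two LMSE are payoff-equivalent. The following recursion is our main tool.

\begin{definition}\label{def:V}
Suppose that $V_1,\dots,V_{j-1}$ have been defined. An offer $x=(m,r)$ is \emph{$j$-feasible with cutoff} $i\in\{0,\dots,j-1\}$ if
\begin{itemize}
\item[(F1)] $x\precsim x^+(m,p_{(i,j]})$, and
\item[(F2)] either $i=0$ or $u_i(x)\leq V_i$.
\end{itemize}
Let $V_j$ be the maximum of $u_j$ over all $j$-feasible offers. Let $x_j$ be a maximizer whose message, $m_j$, is as low as possible.
\end{definition}

In words, type $j$ chooses a block of types with which to pool, is treated no better than that block deserves, and must not attract the type just below the block. No participation constraint is imposed on the other members of the block.

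In Example~\ref{ex:basic}, $V_1=0$ and $V_2=\max\{2,2/3\}=2$. The three cutoffs available to type 3 yield $4$, $5$, and $6.8$, so $V_3=6.8$.

\begin{theorem}\label{thm:exist}
In every monotone game with headroom, there is an LMSE in which the sender does not randomize, and every LMSE is most persuasive.
\end{theorem}

Proof Sketch: Take any equilibrium and remove from a pool all types above $j$. An induction on $j$ shows that type $j$ is left with at most $V_j$. Next, headroom implies that $x_j$ is an actual best response to its block. Otherwise we could move to a higher message along the indifference curve of the cutoff type, which would benefit $j$. Giving $x_n$ to the top block and continuing downward from its cutoff produces an equilibrium in which each type $t$ earns at least $V_t$. When types leave in decreasing order, the two inequalities together are exactly~\eqref{eq:unravel}. The details are in Appendix~\ref{pf:exist}.

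\begin{theorem}\label{thm:unique}
In every monotone game with headroom, no equilibrium is more persuasive than an LMSE. Hence the following are equivalent for an equilibrium $\sigma$:
\begin{itemize}
\item[(a)] $\sigma$ is an LMSE;
\item[(b)] $\sigma$ is most persuasive;
\item[(c)] no equilibrium is more persuasive than $\sigma$.
\end{itemize}
\end{theorem}

Proof Sketch: A type that gains from a challenger earns more than its value $V_t$. It must therefore be pooled with a higher type that loses. The types that willingly leave this higher type's pool in the LMSE are the lowest members of that pool. Their departure improves the receiver's belief, so the unraveling cannot begin there. The details are in Appendix~\ref{pf:unique}.

When best responses are unique, the LMSE in Theorem~\ref{thm:exist} is pure for both players, so these results contain Theorems~1 and~2 of \citet{Zeng}. To determine the outcome as well as the payoffs, we add a regularity condition.

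\begin{assumption}[Regularity]\label{A5}
$M$ is an interval. Best responses are unique, and $\BR(m,\nu')>\BR(m,\nu)$ whenever $\nu'>_{\st}\nu$. For each $t$, the function $u_S(t,m,\BR(m,\delta_t))$ is strictly quasi-concave in $m$.
\end{assumption}

Zeng assumes quasi-concavity under every belief, whereas A\ref{A5} requires it only under complete information. The strict monotonicity of $\BR$ holds in Zeng's setting when best responses are interior, and it is used implicitly in the proofs there.\footnote{It cannot be omitted. Let $\theta=(0,2)$, $p(2)=1/4$, $A=[0,1]$, $M=[0,2]$, $u_R=-(a-\theta_t)^2$, and $u_S=a-c_tm$ with $c=(1,1/4)$. In an LMSE type 2 sends $1$, and type 1 may join it with any probability up to $1/3$. The multiplicity persists at nearby priors.}

\begin{theorem}\label{thm:outcome}
Assume A\ref{A1}--A\ref{A5}. For every prior, all most persuasive equilibria have the same outcome, and neither player randomizes in it.
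\end{theorem}

Proof Sketch: Suppose that a type can send two different messages in LMSE. If it shares the higher message, the top of that pool could do better by excluding it. If it sends the higher message alone, it could do better at a slightly lower one. Neither step perturbs the prior. The details are in Appendix~\ref{pf:outcome}.

\section{Discussion}\label{sec:discussion}

We now ask which hypotheses of Theorems~\ref{thm:exist} and~\ref{thm:unique} are needed.

\subsection{Two-Type Games}

\begin{theorem}\label{thm:two}
Let $n=2$, and assume only A\ref{A1} and A\ref{A2}. Then an LMSE exists, every LMSE is most persuasive, and no equilibrium is more persuasive than an LMSE.
\end{theorem}

With two types, the low type's randomization can do the work of a slightly higher message, because it harms no other type in the pool it leaves. The proof is in Appendix~\ref{pf:two}. The theorem covers both the Discrete Spencian Game and the Beer-Quiche Game that Zeng analyzes as examples.

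\subsection{Message Spaces}

With three types, a type that leaves a pool can harm the types below it, and headroom matters.

\begin{example}[Missing Message Game]\label{ex:none}
Take the payoffs of Example~\ref{ex:basic}, and let $M$ be any compact set with $\{0,1\}\subseteq M\subseteq[0,1]\cup[9,\infty)$. Both $\sigma^P$ and $\sigma^S$ remain equilibria, but $\ob$ is no longer available. This game has no most persuasive equilibrium.
\end{example}

The case $M=[0,1]$ shows that the condition on the highest message cannot be dropped. Given that condition, the admissible message spaces can be described exactly.

\begin{theorem}\label{thm:messages}
Let $M\subset\mathbb R$ be compact, with at least two points. The following are equivalent:
\begin{itemize}
\item[(a)] $M\setminus\{m^l\}$ is an interval (possibly a single point);
\item[(b)] every monotone game on $M$ in which $m^h$ is prohibitive has a most persuasive equilibrium.
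\end{itemize}
If (a) fails, then (b) fails in a three-type game with unique best responses.
\end{theorem}

The proof is in Appendix~\ref{pf:messages}. A fixed cost of signaling, as with $M=\{0\}\cup[1,2]$, is thus harmless, while any other gap is not. Uniqueness can also fail.

\begin{example}[Two Winners Game]\label{ex:many}
Consider the linear Spencian game with $\theta=(0,4,8,9)$, $c=(10,5,1,1/10)$, and $M=\{0,1,4,100\}$. It has the following equilibria.
\begin{center}
\begin{tabular}{lcc}
\toprule
 & Messages & Payoffs\\
\midrule
$\sigma$ & $(0,0,4,4)$ & $(2,2,4.5,8.1)$\\
$\sigma'$ & $(0,1,1,4)$ & $(0,1,5,8.6)$\\
\bottomrule
\end{tabular}
\end{center}
Both are most persuasive, and only $\sigma'$ is an LMSE.
\end{example}

Examples~\ref{ex:none} and~\ref{ex:many} can be taken to satisfy all of Zeng's assumptions except that $M$ is an interval. Hence neither Theorem~1 nor Theorem~2 of that paper extends to all compact message spaces.

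\subsection{Limitations}

When the receiver has several best responses, A\ref{A3} is stronger than single crossing for pure actions. The weaker condition does not suffice.

\begin{example}[Lottery Game]\label{ex:lottery}
Let $\theta=(0,2,3)$, $p=(1/2,1/4,1/4)$, $M=[0,4]$, and $A=\{0,1,2\}$. Payoffs are $u_R=-(a-\theta_t)^2$ and $u_S=a-c_t(m)$, where $c_1(m)=m$ and $c_2(m)=5m/9$. The function $c_3$ is continuous and strictly increasing, with
\[
c_3(0)=0,\qquad c_3(3/2)<0.1,\qquad c_3(9/5)=0.6,\qquad c_3(4)<1.
\]
Assumptions~\ref{A1}, \ref{A2}, and~\ref{A4} hold, and A\ref{A3} holds for pure actions. Yet no LMSE is most persuasive.
\end{example}

The finiteness of $T$ cannot simply be dropped either. The construction behind Theorem~\ref{thm:exist} starts from the highest type. Without one, two interleaved chains of pools can both survive.

\begin{example}[Infinite Ladder Game]\label{ex:infinite}
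Let $T=\{1,2,\dots\}$, $p(t)=9\cdot10^{-t}$, $\theta_t=1-2^{-t}$, $M=[0,1]$, and $A=\{0,1\}$. Payoffs are
\[
u_R=a(\theta_t-m),\qquad u_S=3a+\sum_{s\leq t}D_s(m).
\]
Write $e_s=2^{-s}$, and let $h_s$ be the mean of $\theta$ on $\{s,s+1\}$. Each $D_s$ is piecewise linear through the following points.
\begin{center}
\begin{tabular}{lcccccc}
\toprule
$m$ & $0$ & $\theta_{s-1}$ & $h_{s-1}$ & $\theta_s$ & $h_s$ & $1$\\
\midrule
$D_s(m)/e_s$, $s=1$ & $0$ & & & $1$ & $3/2$ & $2$\\
$D_s(m)/e_s$, $s\geq2$ & $-11$ & $-10$ & $0$ & $1/2$ & $3/2$ & $2$\\
\bottomrule
\end{tabular}
\end{center}
Payoffs are bounded, and A\ref{A1}--A\ref{A4} hold, the message $1$ being rejected under every belief. This game has no most persuasive equilibrium.
\end{example}

\section{Related Literature}\label{sec:literature}

The closest work is \citet{Zeng}, from which we take the criterion and the question. We also reuse several ideas from its proofs. The challenge is made at the message of the highest type that gains, and types leave in decreasing order. A challenge to the LMSE is refuted at the highest-ranked type of one pool. Quasi-concavity pins down the message of a separating type. Zeng's proofs construct pure equilibria of truncated games and rely on an extension result of \citet{MOP}. We replace that machinery with Definition~\ref{def:V}, which bounds all mixed equilibria at once.

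The LMSE is due to \citet{MOP}, who prove that it is undefeated among pure equilibria in a setting with intervals and concavity. A defeat in their sense is an unraveling with $T^-$ empty, so Theorem~\ref{thm:unique} shows that the LMSE is undefeated in our setting as well. Programs in which each type's value constrains the problem of the next type are familiar from insurance markets \citep{Wilson,Miyazaki,Spence78}, and Definition~\ref{def:V} belongs to that tradition. The new element is its use to bound payoffs under the altered beliefs in~\eqref{eq:unravel}.

A common ranking of mixed best responses is the monotonicity condition of \citet{CS}, who also show by example that uniqueness under D1 can fail with discrete messages or actions. \citet{LP} show that the Spence--Mirrlees condition alone need not make all equilibria monotone. In disclosure games with type-independent preferences, \citet{GT} construct coalition-proof equilibria greedily. One of their existence conditions allows a coalition's payoff to be lowered at will, and headroom plays a comparable role here.

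\section{Concluding Remarks}\label{sec:conclusion}

Persuasiveness selects the lexicographically maximum equilibrium without a restriction to pure strategies, without concavity, and for any compact set of actions. What it needs, beyond two types, is that the sender can raise a message slightly. That requirement cannot be removed.

Two questions remain. Theorem~\ref{thm:messages} classifies message spaces, but it does not say which individual games with gaps have a most persuasive equilibrium. In addition, Example~\ref{ex:infinite} is finely tuned, and we have not determined which conditions restore the selection with infinitely many types.

\begin{thebibliography}{99}
\bibitem[Banks and Sobel(1987)]{BS} Banks, J. S., and J. Sobel (1987). Equilibrium selection in signaling games. \emph{Econometrica} 55, 647--661.
\bibitem[Cho and Kreps(1987)]{CK} Cho, I.-K., and D. M. Kreps (1987). Signaling games and stable equilibria. \emph{Quarterly Journal of Economics} 102, 179--221.
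\bibitem[Cho and Sobel(1990)]{CS} Cho, I.-K., and J. Sobel (1990). Strategic stability and uniqueness in signaling games. \emph{Journal of Economic Theory} 50, 381--413.
\bibitem[Gieczewski and Titova(2026)]{GT} Gieczewski, G., and M. Titova (2026). Coalition-proof disclosure. arXiv:2610.15087.
\bibitem[Liu and Pei(2020)]{LP} Liu, S., and H. Pei (2020). Monotone equilibria in signaling games. \emph{European Economic Review} 124, 103408.
\bibitem[Mailath et~al.(1993)Mailath, Okuno-Fujiwara, and Postlewaite]{MOP} Mailath, G. J., M. Okuno-Fujiwara, and A. Postlewaite (1993). Belief-based refinements in signalling games. \emph{Journal of Economic Theory} 60, 241--276.
\bibitem[Miyazaki(1977)]{Miyazaki} Miyazaki, H. (1977). The rat race and internal labor markets. \emph{Bell Journal of Economics} 8, 394--418.
\bibitem[Riley(1979)]{Riley} Riley, J. G. (1979). Informational equilibrium. \emph{Econometrica} 47, 331--359.
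\bibitem[Spence(1973)]{Spence73} Spence, M. (1973). Job market signaling. \emph{Quarterly Journal of Economics} 87, 355--374.
\bibitem[Spence(1978)]{Spence78} Spence, M. (1978). Product differentiation and performance in insurance markets. \emph{Journal of Public Economics} 10, 427--447.
\bibitem[Wilson(1977)]{Wilson} Wilson, C. (1977). A model of insurance markets with incomplete information. \emph{Journal of Economic Theory} 16, 167--207.
\bibitem[Zeng(2025)]{Zeng} Zeng, H. (2025). Persuasive selection in signaling games. arXiv:2511.00718.
\end{thebibliography}

\appendix

\section{Proofs Omitted from the Main Text}\label{sec:proofs}

We begin with six lemmas for monotone games. The first three do not use headroom.

Two consequences of A\ref{A3} are used throughout. Let $t<t'$. If $x$ has a lower message than $x'$ and $u_{t'}(x)\geq u_{t'}(x')$, then $u_t(x)>u_t(x')$. If $u_t(x)>u_t(x')$ and $u_{t'}(x)<u_{t'}(x')$, then $x$ has a lower message than $x'$.

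\begin{lemma}\label{lem:order}
(a) If $\nu'>_{\st}\nu$, then $\min\BR(m,\nu')\geq\max\BR(m,\nu)$.

(b) In any equilibrium, if $t<t'$, then every message sent by $t$ is at most every message sent by $t'$.
\end{lemma}

\begin{proof}
(a) Suppose that $a\in\BR(m,\nu)$ exceeds $a'\in\BR(m,\nu')$. The function $g(t)=u_R(t,m,a)-u_R(t,m,a')$ is strictly increasing, so $0\geq\mathbb E_{\nu'}g>\mathbb E_\nu g\geq0$, a contradiction.

(b) Otherwise $t$ weakly prefers its own offer, which has the higher message. By A\ref{A3}, $t'$ strictly prefers that offer to its own.
\end{proof}

By (a), if $\nu'\geq_{\st}\nu$, then every offer at $m$ that best responds to $\nu$ is $\precsim x^+(m,\nu')$. By (b), pools are intervals of types, and a type strictly between two members of a pool sends no other message. Moreover, a type that sends two messages is the top of the pool at the lower one.

\begin{lemma}\label{lem:basic}
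The value $V_j$ and the offer $x_j$ exist, and $V_j\geq v_j$. Let $x$ be $j$-feasible with cutoff $h$. Then $x$ is $j'$-feasible with cutoff $h$ for every $j'>j$. It is also $j$-feasible with cutoff $i$ whenever $h<i<j$ and $u_i(x)\leq V_i$.
\end{lemma}

\begin{proof}
The correspondence $\BR$ has a closed graph. Hence the set of offers is compact when lotteries carry the weak topology, and $u_t(x^+(m,\nu))$ is upper semicontinuous in $m$. Conditions (F1) and (F2) therefore define a compact set. This set contains every offer $(m,\min\BR(m,\delta_1))$, with cutoff $0$, which gives existence and $V_j\geq v_j$. The remaining claims hold because $p_{(h,j']}$ and $p_{(i,j]}$ both dominate $p_{(h,j]}$.
\end{proof}

The next lemma is the payoff bound.

\begin{lemma}\label{lem:bound}
Let type $j$ send $m$ in an equilibrium $\sigma$, and let $y$ be the offer at $m$. Let $\nu$ be the posterior at $m$ conditioned on the types at most $j$. Put $z=y$ if $j$ is the top of the pool, and $z=x^+(m,\nu)$ otherwise.
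\begin{itemize}
\item[(a)] $u_j(z)\leq V_j$, and the inequality is strict if $m<m_j$. In particular, a type $j$ that is the top of some pool has $U_j(\sigma)\leq V_j$.
\item[(b)] If the pool contains a type below $j$, then $z$ is $j$-feasible with a cutoff $i$ such that $p_{(i,j]}\geq_{\st}\nu$. This dominance is strict if $j$ sends $m$ with probability less than one, and $m>m^l$ if $i>0$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $j$. By Lemma~\ref{lem:order}(a), $z\precsim y$ and $z\precsim x^+(m,\nu)$. Let $b$ be the lowest type in the pool. Part (a) holds whenever $z$ is $j$-feasible, by the definition of $x_j$.

Case 1: $b<j$. The belief $\nu$ is proportional to
\[
\bigl(\alpha p(b),\,p(b+1),\dots,p(j-1),\,\beta p(j)\bigr),
\]
where $\alpha$ and $\beta$ are the probabilities with which $b$ and $j$ send $m$.

If $\alpha=1$, take $i=b-1$. Then $p_{(i,j]}\geq_{\st}\nu$, strictly if $\beta<1$. If $i\geq1$, type $i$ sends only messages below $m$, while no higher type does. So $i$ is the top of a pool at a message below $m$.

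If $\alpha<1$, take $i=b$. Then $p_{(i,j]}>_{\st}\nu$. Since $j$ sends $m$, the other messages of $b$ lie below $m$. Again $i$ is the top of a pool at a message below $m$.

In both subcases (F1) holds. If $i\geq1$, then $m>m^l$, and the induction hypothesis gives
\[
u_i(z)\leq u_i(y)\leq U_i(\sigma)\leq V_i,
\]
which is (F2). This proves (b), and hence (a).

Case 2: $b=j$, so that $\nu=\delta_j$. If $j=1$, then $z$ is $1$-feasible. If $j-1$ is the top of some pool, then $u_{j-1}(z)\leq U_{j-1}(\sigma)\leq V_{j-1}$, and $z$ is $j$-feasible with cutoff $j-1$.

Otherwise $j-1$ shares a message $m'<m$ with $j$, and $j$ is the top of that pool. By Case~1, the offer $y'$ at $m'$ is $j$-feasible. Thus $u_j(z)\leq u_j(y)=u_j(y')\leq V_j$. If $u_j(z)=V_j$, then $y'$ is a maximizer, so $m>m'\geq m_j$.
\end{proof}

In the next three lemmas we assume headroom. It enters only through the first of them.

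\begin{lemma}\label{lem:exact}
Let $x=(m,r)$ be $j$-feasible with cutoff $i$, and let $u_j(x)=V_j$. Suppose that $i=0$ or $m>m^l$. Then $x\sim(m,r')$ for some lottery $r'$ over $\BR(m,p_{(i,j]})$.
\end{lemma}

\begin{proof}
Write $\pi=p_{(i,j]}$. If $i=0$ or $u_i(x^+(m,\pi))\leq V_i$, then $x^+(m,\pi)$ is $j$-feasible. Since $x\precsim x^+(m,\pi)$ and $x$ is optimal, the two offers are equivalent.

Otherwise, let $m^*$ be the largest message with $u_i(x^+(m^*,\pi))\geq V_i$. It exists by upper semicontinuity, and $m^*\geq m>m^l$. We claim that some $a\in\BR(m^*,\pi)$ satisfies $u_S(i,m^*,a)\leq V_i$.

If $m^*$ is a dead end, then A\ref{A4} gives $u_i(x^+(m^*,\pi))\leq v_i\leq V_i$. If it is not, take messages strictly decreasing to $m^*$, together with best responses to $\pi$. These give type $i$ less than $V_i$. Any limit point of the best responses is the required $a$.

Mixing $a$ with $\max\BR(m^*,\pi)$ yields an offer $x^*$ at $m^*$ that best responds to $\pi$ and satisfies $u_i(x^*)=V_i\geq u_i(x)$. This offer is $j$-feasible. If $m^*>m$, then A\ref{A3} gives $u_j(x^*)>u_j(x)=V_j$, which is impossible. Hence $m^*=m$ and $x\precsim x^*$. The optimality of $x$ then gives $x\sim x^*$.
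\end{proof}

\begin{lemma}\label{lem:construct}
There is an equilibrium $\ob$ in which the sender does not randomize and $U_t(\ob)\geq V_t$ for every $t$. Moreover, if $U_t(\ob)=V_t$, then the offer that $t$ receives is equivalent to $x_t$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:tie}
t<j,\quad u_t(x_j)\leq V_t,\quad m_t\geq m_j\quad\Longrightarrow\quad x_t\sim x_j.
\end{equation}
Indeed, $u_t(x_j)\leq u_t(x_t)$ by hypothesis, and $u_j(x_t)\leq u_j(x_j)$ because $x_t$ is $j$-feasible. By A\ref{A3}(i), $m_t=m_j$. By A\ref{A3}(ii), $x_t\sim x_j$.

Let $i(j)$ be the largest $i\in\{1,\dots,j-1\}$ with $u_i(x_j)\leq V_i$ and $m_i<m_j$. Put $i(j)=0$ if there is none. By~\eqref{eq:tie},
\begin{equation}\label{eq:block}
\text{every } t\in(i(j),j] \text{ satisfies } u_t(x_j)>V_t \text{ or } x_t\sim x_j.
\end{equation}

Let $h$ be the smallest cutoff with which $x_j$ is $j$-feasible. If $h>i(j)$, then (F2) and~\eqref{eq:block} give $x_h\sim x_j$. But $x_h$ is feasible with a cutoff below $h$, so by Lemma~\ref{lem:basic} $x_j$ is too, a contradiction. Hence $h\leq i(j)$, and by Lemma~\ref{lem:basic} $x_j$ is $j$-feasible with cutoff $i(j)$. If $i(j)>0$, then $m_j>m_{i(j)}\geq m^l$. By Lemma~\ref{lem:exact}, we may therefore choose $x_j$ to be a best response to $p_{(i(j),j]}$.

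Partition $T$ into the blocks $(i(n),n]$, $(i(i(n)),i(n)]$, and so on. Let the block with top $j$ send $m_j$ and receive $x_j$. Higher blocks send strictly higher messages. After an unsent message, the receiver believes $\delta_1$ and takes the lowest best response. The receiver's behavior is optimal, and the claims about payoffs follow from~\eqref{eq:block}.

It remains to check the incentives of a type $t$. An unsent message yields at most $v_t\leq V_t$. The offer of a lower block is $t$-feasible by Lemma~\ref{lem:basic}, so it also yields at most $V_t$. Finally, let $i<j$ be the tops of two consecutive blocks with $t\leq i$. Then $u_i(x_j)\leq V_i=u_i(x_i)$ and $m_i<m_j$, so $u_t(x_j)\leq u_t(x_i)$. Chaining these inequalities rules out deviations to higher blocks.
\end{proof}

\begin{lemma}\label{lem:gain}
Let $\sigma$ be an equilibrium with $U_k(\sigma)>U_k(\ob)$. Then $k$ sends only one message in $\sigma$, and the pool of that message contains a type $j>k$ with $U_j(\sigma)<U_j(\ob)$.
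\end{lemma}

\begin{proof}
Since $U_k(\sigma)>V_k$, type $k$ is not the top of any pool, by Lemma~\ref{lem:bound}. It therefore sends only one message $m$. Let $y$ be the offer at $m$, and let $j>k$ be the top of the pool. Then
\[
U_j(\sigma)=u_j(y)\leq V_j\leq U_j(\ob).
\]
Suppose that equality holds throughout. Then $m\geq m_j$ by Lemma~\ref{lem:bound}, and an offer equivalent to $x_j$ is available in $\ob$ by Lemma~\ref{lem:construct}. Since $u_j(y)=u_j(x_j)$, A\ref{A3} gives $u_k(y)\leq u_k(x_j)\leq U_k(\ob)$. This contradicts the choice of $k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exist}}\label{pf:exist}

By Lemma~\ref{lem:gain}, $\ob$ lex-dominates every equilibrium that is not payoff-equivalent to it. So $\ob$ is an LMSE. Every LMSE $\sigma^*$ has the same payoffs as $\ob$. Hence $U_t(\sigma^*)\geq V_t$ for all $t$, and Lemma~\ref{lem:gain} holds with $\sigma^*$ in place of $\ob$.

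Let $\sigma$ be an equilibrium that is not payoff-equivalent to $\sigma^*$. Let $\overline t$ be the highest type whose payoffs differ, so that $U_{\overline t}(\sigma^*)>U_{\overline t}(\sigma)$. Take a message $\overline m$ that $\overline t$ sends in $\sigma^*$, with offer $\overline x$ and pool $P$. We show that $\overline m$ triggers an unraveling under the ranking $f(t)=t$.

Let $t'\in T^-$, so that $t'<\overline t$. Let $m'$ be a message that $t'$ sends in $\sigma$, with offer $y$. Then $u_{t'}(y)>u_{t'}(\overline x)$ and $u_{\overline t}(y)<u_{\overline t}(\overline x)$, so $m'<\overline m$. We determine which types are removed from the belief at $m'$.
\begin{itemize}
\item A type $s>\overline t$ has $u_s(y)<u_s(\overline x)\leq U_s(\sigma^*)=U_s(\sigma)$. It does not send $m'$ in $\sigma$.
\item A type $s\in(t',\overline t\,]$ belongs to $P$. It is either in $T^+$ or ranked above $t'$, so it is removed.
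\item A type $s<t'$ in $P$ has $U_s(\sigma)\geq u_s(y)>u_s(\overline x)$. It is in $T^-$ and ranked below $t'$, so it is not removed. Types outside $P$ are never removed.
\end{itemize}
Thus $\mu'$ is the posterior at $m'$ conditioned on the types at most $t'$. Since $U_{t'}(\sigma)>U_{t'}(\sigma^*)\geq V_{t'}$, type $t'$ is not the top of this pool. Lemma~\ref{lem:bound} gives
\[
u_{t'}\bigl(x^+(m',\mu')\bigr)\leq V_{t'}\leq U_{t'}(\sigma^*),
\]
which is~\eqref{eq:unravel}. \qed

\subsection{Proof of Theorem~\ref{thm:unique}}\label{pf:unique}

Let $\sigma^*$ be an LMSE. Suppose that a message $\hat m$ sent in $\sigma$, with offer $y$, triggers an unraveling of $\sigma^*$ under a ranking $f$. Now $T^+$ and $T^-$ partition the pool of $\hat m$ in $\sigma$.

Some $k\in T^+$ strictly prefers $\sigma$. By Lemma~\ref{lem:gain}, there is a type $j>k$ in $T^-$. Let $\overline m$ be a message that $j$ sends in $\sigma^*$, with offer $\overline x$ and pool $P$. Since $u_k(y)>u_k(\overline x)$ and $u_j(y)<u_j(\overline x)$, we have $\hat m<\overline m$.

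We claim that $T^+\cap P$ is an initial segment of $P$, possibly empty. Let $d\in T^+\cap P$, and let $s\in P$ with $s<d$. Then $u_d(y)\geq u_d(\overline x)$. Every $t$ with $s\leq t<d$ lies in $P$ and therefore satisfies
\[
U_t(\sigma)\geq u_t(y)>u_t(\overline x)=U_t(\sigma^*).
\]
By Lemma~\ref{lem:gain}, $s$ shares its only message in $\sigma$ with a higher type that strictly prefers $\sigma^*$. No type in $(s,d]$ does so, and hence this type exceeds $d$. So $d$ lies strictly between two members of that pool and sends no other message. The message must be $\hat m$. Thus $s\in T^+$, which proves the claim.

Let $t^*$ maximize $f$ over $T^-\cap P$, a set that contains $j$. When~\eqref{eq:unravel} is tested for $t^*$ at $\overline m$, the types removed from $P$ are exactly those in $T^+\cap P$. By the claim, $\mu'$ dominates the posterior at $\overline m$ in $\sigma^*$. Therefore
\[
u_{t^*}\bigl(x^+(\overline m,\mu')\bigr)\geq u_{t^*}(\overline x)=U_{t^*}(\sigma^*)>U_{t^*}(\sigma),
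\]
and~\eqref{eq:unravel} fails. So no equilibrium is more persuasive than $\sigma^*$.

This and Theorem~\ref{thm:exist} show that (a) implies (b) and (c). Conversely, let $\sigma$ not be an LMSE. Then $\sigma^*$ is more persuasive than $\sigma$, while $\sigma$ is not more persuasive than $\sigma^*$. So both (b) and (c) fail. \qed

\subsection{Proof of Theorem~\ref{thm:outcome}}\label{pf:outcome}

The most persuasive equilibria are the LMSE. Denote their common payoffs by $U_t\geq V_t$. By Lemma~\ref{lem:bound}, the top $j$ of any pool in an LMSE has $U_j=V_j$. Lemma~\ref{lem:exact} and A\ref{A5} rule out the following situation:
\begin{quote}
$(\ast)$ An offer at $m$ gives type $j$ the payoff $V_j$ and is $j$-feasible with cutoff $i$, where $i=0$ or $m>m^l$. Yet it best responds to a belief $\nu$ with $p_{(i,j]}>_{\st}\nu$.
\end{quote}

Suppose that type $t$ sends $m'$ in an LMSE $\sigma'$ and $m''>m'$ in an LMSE $\sigma''$, possibly the same one. Call the offers $x'$ and $x''$. Type $t$ is indifferent between them. Each $s>t$ has $u_s(x')<u_s(x'')\leq U_s$, so $t$ is the top of the pool at $m'$ in $\sigma'$, and $U_t=V_t$. Each $s<t$ has $u_s(x'')<u_s(x')\leq U_s$, so $t$ is the lowest type in the pool at $m''$ in $\sigma''$.

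If the latter pool has a top $j>t$, then $p_{(t,j]}$ strictly dominates its posterior, and $u_t(x'')=V_t$. So $x''$ is $j$-feasible with cutoff $t$, and we are in situation $(\ast)$. Hence $t$ sends $m''$ alone.

Let $g(m)=u_t(x^+(m,\delta_t))$. Then $g(m'')=V_t$ and $g(m')\geq u_t(x')=V_t$. By strict quasi-concavity, $g(m)>V_t$ for all $m\in(m',m'')$. For $t=1$ this contradicts the definition of $V_1$. For $t>1$ there are two cases.

Case 1: $U_{t-1}=V_{t-1}$. Then $u_{t-1}(x'')<V_{t-1}$. Unique best responses are continuous. So for $m$ slightly below $m''$, the offer $x^+(m,\delta_t)$ is $t$-feasible with cutoff $t-1$, and it pays type $t$ more than $V_t$. This is impossible.

Case 2: $U_{t-1}>V_{t-1}$. Then $t-1$ is not the top of any pool. In $\sigma''$ it therefore shares a message below $m''$ with $t$. Type $t$ is the top of that pool and sends the message with probability less than one. By Lemma~\ref{lem:bound}(b), we are again in situation $(\ast)$.

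Thus each type sends one and the same message in all LMSE. This determines the beliefs and the actions on the path. \qed

\subsection{Proof of Theorem~\ref{thm:two}}\label{pf:two}

We identify a belief with the probability $q$ of type 2, and write $q_0=p(2)$. Lemma~\ref{lem:order}(a) uses only A\ref{A2} and remains valid. Let $V_1=\max_m u_1(x^+(m,0))$, attained at $m_1$.

Let $F$ consist of two kinds of offers: those that best respond to $q_0$, and those that best respond to some $q\geq q_0$ and give type 1 at most $V_1$. This set is compact and non-empty. Choose $y=(m,r)\in F$ to maximize $u_2$ and, subject to that, $u_1$. Put
\[
U_2=u_2(y),\qquad U_1=\max\{V_1,u_1(y)\}.
\]

Step 1: No equilibrium $\sigma$ has payoffs lexicographically above these. Suppose first that $U_1(\sigma)\leq V_1$. Type 2 sends some message with posterior at least $q_0$, and its offer lies in $F$. Hence $U_2(\sigma)\leq U_2$ and $U_1(\sigma)\leq U_1$.

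Suppose next that $U_1(\sigma)>V_1$. Then type 1 shares each of its messages with type 2. One of them, $m'$, has posterior at most $q_0$. The offer $x^+(m',q_0)$ lies in $F$ and gives both types at least their payoffs in $\sigma$. The claim follows from the choice of $y$.

Step 2: Some equilibrium has these payoffs. Attach $y$ to $m$, and attach $x^+(m',0)$ to every $m'\neq m$. The latter offers give type 1 at most $V_1$. They give type 2 at most $u_2(x^+(m',q_0))\leq U_2$. Let type 2 send $m$. If $r$ best responds to $q_0$ and $u_1(y)\geq V_1$, then pooling at $m$ is an equilibrium.

In the remaining case, $u_1(y)\leq V_1$ and $r$ best responds to some $q\geq q_0$. We have $m\neq m_1$. Otherwise Lemma~\ref{lem:order}(a) would force $u_1(y)=V_1$ and $r=\max\BR(m_1,0)$. This action would be optimal at both $0$ and $q$, hence at $q_0$, and we would be in the pooling case.

If $u_1(y)=V_1$, let type 1 mix between $m_1$ and $m$ so that the posterior at $m$ is $q$. This is an equilibrium.

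If $u_1(y)<V_1$, take $q$ to be the largest belief to which $r$ best responds. Then $r=\max\BR(m,q)$, since otherwise shifting a little probability to that action would give a better element of $F$. If $q<1$, the best responses to beliefs slightly above $q$ strictly exceed $r$ and converge to it. They too would give better elements of $F$. So $q=1$, and letting type 1 send $m_1$ gives an equilibrium.

Step 3: By Steps 1 and 2, an LMSE exists, and every LMSE $\sigma^*$ has payoffs $U_1\geq V_1$ and $U_2$. Let $\sigma$ have different payoffs. If $U_2(\sigma)=U_2$, any message of type 1 in $\sigma^*$ triggers an unraveling with $T^-=\emptyset$. If $U_2(\sigma)<U_2$, take a message of type 2 in $\sigma^*$. Then $T^-\subseteq\{1\}$, and once type 2 is removed, type 1 obtains at most $V_1\leq U_1$. So $\sigma^*$ is most persuasive.

Conversely, a type that strictly prefers an equilibrium $\sigma$ to $\sigma^*$ must be type 1. In that case $U_2(\sigma)<U_2$ and $U_1(\sigma)>V_1$. Each message of type 1 in $\sigma$ is thus shared with type 2, which belongs to $T^-$. Removing type 1 from a pool of type 2 in $\sigma^*$ leaves type 2 with at least $U_2$. So~\eqref{eq:unravel} fails. \qed

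\subsection{Proof of Theorem~\ref{thm:messages}}\label{pf:messages}

Under (a), the only dead end is $m^h$, so Theorem~\ref{thm:exist} gives (b).

If (a) fails, there are $\alpha,\beta\in M$ with $m^l<\alpha<\beta$ and $M\cap(\alpha,\beta)=\emptyset$. Choose a continuous, strictly increasing function $\varphi$ with $\varphi(m^l)=0$, $\varphi(\alpha)=1$, and $\varphi(\beta)=9$. Use the payoffs of Example~\ref{ex:basic} with $\varphi(m)$ in place of $m$. The game is monotone, and $m^h$ is prohibitive. After relabeling the messages by $\varphi$, it is the game of Example~\ref{ex:none}, which has no most persuasive equilibrium by Appendix~\ref{ver:none}. \qed

\section{Verification of the Counterexamples}\label{sec:examples}

\subsection{Example~\ref{ex:none}}\label{ver:none}

Messages of at least $9$ yield negative payoffs and are never sent. Let $\tau$ be any equilibrium, and note that $U_1(\tau)\leq U_2(\tau)\leq U_3(\tau)$. We show that $\tau$ is not most persuasive.

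Case 1: $U_3(\tau)\leq4$. No type strictly prefers $\tau$ to $\sigma^P$, so $\tau$ can be most persuasive only if all its payoffs equal $4$. Then types 1 and 2 send only $0$, since otherwise type 3 could earn more than $4$. The wage at $0$ is $4$, so type 3 also sends only $0$. Against $\sigma^S$, this message has $T^+=\{1,2\}$ and $T^-=\{3\}$. Removing type 2 from the pool at $1$ gives type 3 the payoff $7>4$. So $\tau$ is not more persuasive than $\sigma^S$.

Case 2: $U_3(\tau)>4$. We claim that $U_2(\tau)<2$.

If $U_1(\tau)\leq0$, every offer satisfies $a\leq6m$, so $U_2(\tau)\leq8/6$. If $U_1(\tau)>0$, type 1 is never alone, so it sends a single message, shared with type 2. Type 3 is not in this pool, because the wage would then be at most $4$. The wage is therefore at most $2$, and $U_2(\tau)=2$ would require type 2 to send no other message. Type 3 would then be alone at some $m\leq1$, where type 2 could earn at least $3$. This proves the claim.

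The same deviation shows that type 3 is never alone in $\tau$. Only type 3 strictly prefers $\tau$ to $\sigma^P$, and at each of its messages $T^+=\{3\}$ and $\emptyset\neq T^-\subseteq\{1,2\}$. For the highest-ranked member of $T^-$, only type 3 is removed from the pool of $\sigma^P$. That member obtains $2$, which exceeds its payoff in $\tau$. So $\tau$ is not more persuasive than $\sigma^P$.

\subsection{Example~\ref{ex:many}}

Both profiles are equilibria when unsent messages earn a zero wage. In any equilibrium $\tau$, no type sends $100$, type 1 sends only $0$, and type 2 does not send $4$. By Lemma~\ref{lem:order}(b), the wage at $0$ is at most $21/4$. It is at most $4$ if type 4 does not send $0$.

\emph{The equilibrium $\sigma'$ is most persuasive.} Suppose that $U_4(\tau)\geq8.6$. Type 4 does not send $0$. It sends either $1$ at a wage of at least $8.7$, or $4$ at the wage $9$. Either way type 3 can earn at least $5$, so it does not send $0$. If type 4 sent $1$, then type 3 would send only $1$, and the wage there would be at most $8.5$. Hence type 4 sends only $4$, alone, and type 3 sends only $1$.

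If type 2 sends $0$ with probability $\lambda$, the wage at $1$ exceeds the wage at $0$ by
\[
\frac{12-4\lambda}{2-\lambda}-\frac{4\lambda}{1+\lambda}=\frac4{2-\lambda}+\frac4{1+\lambda}\geq\frac{16}3>5.
\]
So $\lambda=0$, and $\tau$ has the outcome of $\sigma'$. Every equilibrium with another outcome thus gives type 4 less than $8.6$. Hence $\sigma'$ is an LMSE, and the message $4$ triggers an unraveling of every such equilibrium, with $T^-=\emptyset$.

\emph{The equilibrium $\sigma$ is most persuasive.} Suppose first that type 2 sends $1$ in $\tau$. Then the wage at $0$ is below $2$, so $U_1(\tau)<2$. If type 2 also sends $0$, then $U_2(\tau)<2$. If it does not, the wage at $1$ is at most $7$, and $U_2(\tau)\leq2$. In both cases the message $0$ of $\sigma$ triggers an unraveling with $T^-=\emptyset$.

Suppose now that type 2 sends only $0$. If some type sent $1$, the wage there would be at least $8$. Types 3 and 4 would then avoid $0$, leaving the wage $2$ there, and type 2 would deviate to $1$. So no type sends $1$.

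If some type sends $4$, the wage there is at least $8.5$. Type 4 then avoids $0$, so the wage at $0$ is at most $4$, and type 3 avoids $0$ as well. This is the outcome of $\sigma$.

The only other possibility is pooling at $0$, with payoff $21/4$. Against it, the message $4$ of $\sigma$ has $T^+=\{4\}$ and $T^-=\{3\}$. Removing type 4 lowers the wage at $0$ to $4\leq4.5$, so~\eqref{eq:unravel} holds.

\subsection{Example~\ref{ex:lottery}}

Single crossing holds for pure actions. Between types 1 and 2 this is immediate. If either of them weakly prefers a pair with a higher message, that pair's action is higher by at least $1$, which exceeds any cost difference of type 3. The message $4$ is prohibitive because $2-20/9<0$.

The receiver picks an action closest to the posterior mean of $\theta$. Let $\sigma$ be the equilibrium in which types 1 and 2 send $0$ and receive the action $1$, while type 3 sends $9/5$ and receives the action $2$. Its payoffs are $(1,1,1.4)$.

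There is another equilibrium in which types 2 and 3 send $3/2$, while type 1 sends $3/2$ with probability $2/3$ and $0$ otherwise. The posterior mean at $3/2$ is $3/2$, and the receiver mixes equally between $1$ and $2$ there. Type 3 earns more than $1.4$. It therefore suffices to show that no equilibrium $\tau$ with $U_3(\tau)>1.4$ is more persuasive than $\sigma$.

In such an equilibrium, each message $m$ of type 3 satisfies $m<9/5$ and has an expected action $\overline a>1.4$. The prior mean is $5/4$, so some message $m_0$ on the path has a posterior mean below $3/2$, and hence an action of at most $1$. Type 1 sends $m_0$, and type 3 does not. We claim that $U_2(\tau)<1$.

If type 2 does not send $m_0$, then $U_1(\tau)\leq0$. Every expected action is then at most its message, so $U_2(\tau)\leq8/9$. If type 2 sends $m_0$, then $U_2(\tau)\leq1$, and equality requires $m_0=0$ and $U_1(\tau)=1$. In that event, consider a message $m$ of type 3. If type 1 sends it, then $\overline a-m=1$ with $m>0$. If type 1 does not, then $\overline a=2$ with $m<9/5$. Either way, type 2 could earn more than $1$ at $m$. This proves the claim.

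Thus $U_1(\tau)\leq U_2(\tau)<1$. Type 3 is never alone in $\tau$, since type 2 would imitate it. Only type 3 strictly prefers $\tau$ to $\sigma$, and at each of its messages $\emptyset\neq T^-\subseteq\{1,2\}$. For the highest-ranked member of $T^-$, no type is removed from the pool at $0$ in $\sigma$. That member obtains $1$, so~\eqref{eq:unravel} fails.

\subsection{Example~\ref{ex:infinite}}

Conditional on an interval of types with lowest element $b$, type $b$ has probability at least $0.9$. The mean of $\theta$ on the interval is therefore below $\theta_{b+1}$. Put $V_0=3$ and $\Delta(i,j,m)=\sum_{s=i+1}^jD_s(m)$. If $j\geq i+3$ and $m<\theta_{i+2}$, then
\begin{equation}\label{eq:long}
\Delta(i,j,m)<2e_{i+1}+\tfrac12e_{i+2}-10e_{i+3}<0.
\end{equation}

We compute the recursion. An offer that is rejected for sure pays at most $2$. For any other $j$-feasible offer with cutoff $i$, the message $m$ is at most the mean of $\theta$ on $(i,j]$, and the payoff is at most $V_i+\Delta(i,j,m)$. At that mean, $\Delta$ equals $e_1$ if $j=1$, equals $e_j/2$ if $j=i+1\geq2$, and equals $e_{j-1}+e_j$ if $j=i+2$. It is negative in all other cases. By induction,
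\[
V_j=3+e_1+\dots+e_j.
\]
This value is attained by $x_1=(\theta_1,1)$, by $x_2=(h_1,1)$, and for $j\geq3$ by $x_j=(h_{j-1},r_j)$. The acceptance probability $r_j$ solves $u_{j-2}(x_j)=V_{j-2}$. It lies in $[0,1]$ because
\[
e_1+\dots+e_{j-2}\leq\Delta(0,j-2,h_{j-1})\leq2.
\]
For $j\geq2$, the offer $x_j$ best responds to $p_{(j-2,j]}$, no other message attains $V_j$, and $u_{j-1}(x_j)=V_j>V_{j-1}$.

Consider the two partitions
\[
\{1,2\},\{3,4\},\dots\qquad\text{and}\qquad\{1\},\{2,3\},\{4,5\},\dots
\]
and give $x_j$ to each block with top $j$. The incentive check in Lemma~\ref{lem:construct} shows that both are equilibria with the properties stated there. Type 1 earns $V_2$ in the first and $V_1$ in the second, so they are not payoff-equivalent.

The proofs of Lemmas~\ref{lem:order} and~\ref{lem:bound} apply unchanged. The proof of Lemma~\ref{lem:gain} applies to either equilibrium, provided that the pool of $k$ has a top. Suppose instead that this pool is infinite, with offer $y$ and message $m$. The argument in Case~1 of Lemma~\ref{lem:bound} yields an $i$ such that $i=0$ or $u_i(y)\leq V_i$, and such that the posterior is dominated by the prior conditioned on $t>i$. So either $y$ is rejected for sure or $m<\theta_{i+2}$. By~\eqref{eq:long}, $u_j(y)<V_j$ for all large $j$. The conclusion of Lemma~\ref{lem:gain} therefore holds in this case too.

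The argument in Appendix~\ref{pf:unique} uses only Lemmas~\ref{lem:order} and~\ref{lem:gain}, single crossing, and the finiteness of the pool $P$. It shows that no equilibrium is more persuasive than either of the two equilibria. A most persuasive equilibrium would have to be payoff-equivalent to both, which is impossible.

\end{document}
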